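\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\AB}{A_{[B]}}
\newcommand{\tAB}{\widetilde A_{[B]}}
\newcommand{\AN}{A_{\rm N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
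\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal spectral enclosures]{Optimal spectral enclosures for
non-self-adjoint extensions and Robin problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrndt, Langer, Lotoreichik and Rohleder showed that power decay of the
Weyl function of a quasi boundary triple confines the spectra of the
extensions $\AB$ to parabola-type regions. In the abstract part of this
paper the smallest such region is determined, and m-sectoriality is proved
under fewer hypotheses. For elliptic operators with non-local Robin
boundary conditions on possibly unbounded domains, we then show that the
parabola can be replaced by a region $|\Im z|\le c\,(1+|\Re z|)^{1/3}$ for
all bounded $B$ if and only if the conormal vector field is real. For
$C^\theta$-coefficients on $C^{1,\theta}$-domains the optimal exponent is
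$1/(2+\theta)$. For the Laplacian the optimal asymptotic constant is found
in terms of the largest principal curvature of the boundary and the first
zero of the derivative of the Airy function.
\end{abstract}

\maketitle

\section*{Contents}
\noindent
\begin{tabular}{rlr}
1. & Introduction & \pageref{s1}\\
2. & Quasi boundary triples with decaying Weyl functions & \pageref{s2}\\
3. & Sectorial extensions and the optimal enclosure & \pageref{s3}\\
4. & Enclosures for elliptic operators with Robin conditions & \pageref{s4}\\
5. & The optimal constant for the Laplacian & \pageref{s5}\\
6. & Sharpness of the elliptic enclosures & \pageref{s6}
\end{tabular}

\section{Introduction}\label{s1}

\noindent
The spectrum of a non-self-adjoint differential operator can rarely be
computed, and one looks instead for regions that contain it. If the lack of
symmetry is caused by the boundary condition, then boundary triples
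\cite{DM91} and quasi boundary triples \cite{BL07} reduce this problem to
estimates for an analytic operator function on the boundary.

Let $\{\cG,\Gamma_0,\Gamma_1\}$ be a quasi boundary triple for
$T\subset S^*$ with Weyl function $M$, and let
$A_j=T\upharpoonright\ker\Gamma_j$. A linear operator $B$ in $\cG$
determines the extension
\[
  \AB=T\upharpoonright\{f\in\dom T:\Gamma_0f=B\Gamma_1f\}
\]
of $S$. In the model case $T$ is an elliptic operator, $\Gamma_0$ is the
conormal derivative and $\Gamma_1$ is the trace, so that $\AB$ carries a
non-local Robin condition. Behrndt, Langer, Lotoreichik and Rohleder
\cite[Theorem~5.6]{BLLR} assume that
\begin{equation}\label{decay}
  A_0\ge\mu\qquad\text{and}\qquad
  \|M(\lambda)\|\le C(\mu-\lambda)^{-\beta}\quad\text{for all }\lambda<\mu.
\end{equation}
Under further conditions on $A_1$ and $B$ they prove that $\AB$ is
m-sectorial and that, if $\Im B$ is bounded, its spectrum lies in a region
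where $|\Im z|=O((\Re z)^{1-\beta})$. For elliptic operators one has
$\beta=\frac12$, and the region is a parabola \cite[Theorem~7.4]{BLLR}.
Parabolic enclosures for the Robin Laplacian were found earlier by Bade and
Freeman \cite{BF62} and later, for Lipschitz domains, by B\"ogli, Kennedy
and Lang \cite[Theorem~1.3]{BKL}. The solvability theory of \cite{BLLR} has
since been extended to adjoint pairs \cite{ABHS,B23}. We are not aware of a
general enclosure for complex Robin problems that grows more slowly than a
parabola.

This paper has three main results.
\begin{itemize}
\item[(a)] We find the smallest closed set that contains $\sigma(\AB)$,
given \eqref{decay} and a set containing the numerical range of $B$, and we
remove several hypotheses of \cite[Theorem~5.6]{BLLR}
(Theorems~\ref{thm:sect} and \ref{thm:abs}).
\item[(b)] For $\cL=-\operatorname{div}a\nabla+V$ with a Hermitian matrix
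$a$, we decide when the parabola is optimal. If the conormal field $a\nu$
is real, then
\[
  |\Im z|\le c_B(1+|\Re z|)^{1/3},\qquad z\in\sigma(\AB),
\]
for all $B$ admitted in \cite[Theorem~7.4\,(iv),\,(v)]{BLLR}
(Theorem~\ref{thm:ell}). Otherwise there is a bounded $B$ for which $\AB$
has an unbounded sequence of eigenvalues on a parabola
(Theorem~\ref{thm:conv}). For $C^\theta$-coefficients on
$C^{1,\theta}$-domains, $0<\theta\le1$, the exponent $\frac13$ becomes
$1/(2+\theta)$, and this is optimal for every $\theta$.
\item[(c)] For $\cL=-\Delta+V$ we prove in Theorem~\ref{thm:const} that
\[
  |\Im z|\le\Bigl(\frac{(2\kappa)^{1/3}}{\omega_1}\,\|\Im B\|+o(1)\Bigr)
  (\Re z)^{1/3},\qquad z\in\sigma(\AB),\ \Re z\to\infty.
\]
Here $\kappa\ge0$ is an upper bound for the principal curvatures, and
$-\omega_1=-1.01879\ldots$ is the first zero of $\Ai'$. The constant is
attained for the disc.
\end{itemize}

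Several ingredients have predecessors. Sections~\ref{s2} and \ref{s3} rest
on the link between boundary maps and sesquilinear forms, cf.\
\cite{A12,P16}. The shape of the set in (a) is that used for the Robin
Laplacian in \cite{BKL}. The exponent $\frac13$ comes from Tataru's bound
$\|u|_{\partial\Omega}\|^2\le c\lambda^{1/3}\|u\|^2$ for Neumann
eigenfunctions on smooth bounded domains \cite{T98}. Barnett, Hassell and
Tacy \cite{BHT} gave a direct proof of it, and Blair \cite{Bl13} obtained
restriction bounds for Lipschitz metrics. Rudnick, Wigman and Yesha
\cite[Theorem~1.4]{RWY} used it to bound the gaps between Neumann and
\emph{self-adjoint} Robin eigenvalues. We need two stronger forms of this
bound. Proposition~\ref{prop:trace}, in Section~\ref{s4}, allows H\"older
coefficients, non-compact boundaries and inhomogeneous data.
Proposition~\ref{prop:airy}, in Section~\ref{s5}, gives the sharp constant.
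Both are proved by testing the equation with an operator-valued solution of
a model problem in a boundary layer. Section~\ref{s6} contains the lower
bounds; the H\"older example there uses the scaling of Smith and Sogge
\cite{SS94}.

Optimality always refers to the stated class of operators. In particular,
for $\theta<1$ our example has variable coefficients, and we do not claim
that $1/(2+\theta)$ is optimal for the Laplacian on $C^{1,\theta}$-domains.

We use the following notation. The numerical range of $B$ is $W(B)$, and
\[
  \|\Im B\|:=\sup\{|\Im w|:w\in W(B)\}.
\]
Forms are linear in the first entry, $\fa[f]=\fa[f,f]$, and
$\langle z\rangle=1+|z|$. Numbered statements in \cite{BLLR} are quoted
from the arXiv version.

\section{Quasi boundary triples with decaying Weyl functions}\label{s2}

\noindent
This section prepares the abstract results by translating the decay of $M$
into a trace inequality. Let $S$ be a densely defined, closed, symmetric
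operator in $\cH$, and let $\overline T=S^*$. Linear maps
$\Gamma_0,\Gamma_1:\dom T\to\cG\ne\{0\}$ form a \emph{quasi boundary
triple} if $(\Gamma_0,\Gamma_1)$ has dense range, $A_0$ is self-adjoint and
\[
  (Tf,g)-(f,Tg)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),
  \qquad f,g\in\dom T.
\]
The triple is \emph{generalized} if $\Gamma_0$ is onto, and \emph{ordinary}
if $(\Gamma_0,\Gamma_1)$ is onto. For $\lambda\in\rho(A_0)$ one has
$\dom T=\dom A_0\dotplus\ker(T-\lambda)$, and one sets
$\gamma(\lambda)=(\Gamma_0\upharpoonright\ker(T-\lambda))^{-1}$ and
$M(\lambda)=\Gamma_1\gamma(\lambda)$. The operator $\gamma(\lambda)$ is
bounded, and by \cite[Section~2]{BLLR}
\begin{equation}\label{ids}
\begin{gathered}
  \gamma(\lambda)^*=\Gamma_1(A_0-\bar\lambda)^{-1},\qquad
  \gamma(\eta)=(A_0-\lambda)(A_0-\eta)^{-1}\gamma(\lambda),\\
  M(\lambda)-M(\eta)=(\lambda-\eta)\gamma(\bar\eta)^*\gamma(\lambda).
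\end{gathered}
\end{equation}
In Sections~\ref{s2} and \ref{s3} we assume that $A_0$ is bounded from
below, that the values of $M$ are bounded, and that $\|M(\lambda)\|\to0$ as
$\lambda\to-\infty$. From now on $\gamma(\lambda)$ and $M(\lambda)$ denote
the closures, which are defined on $\cG$. Let $\fa$ be the closed form of
$A_0$, and let $\cV$ be its domain with the form norm.

\begin{lemma}\label{lem:tau}
One has $\dom T\subset\cV$, and $\Gamma_1$ extends to an operator
$\tau\in\cB(\cV,\cG)$ with
\begin{equation}\label{green}
  (Tf,g)=\fa[f,g]-(\Gamma_0f,\tau g),\qquad f\in\dom T,\ g\in\cV.
\end{equation}
For $\lambda<\min\sigma(A_0)$, $\varphi\in\cG$ and $g\in\cV$ one has
$\gamma(\lambda)\varphi\in\cV$ and
\begin{gather}
  (\fa-\lambda)[\gamma(\lambda)\varphi,g]=(\varphi,\tau g),\qquad
  \tau\gamma(\lambda)=M(\lambda),\label{gam}\\
  \|\tau(A_0-\lambda)^{-1/2}\|^2=\|M(\lambda)\|,\qquad
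  \ran\tau=\ran M(\lambda)^{1/2}.\label{norm}
\end{gather}
\end{lemma}

\begin{proof}
Let $P$ be the spectral measure of $A_0$ and let $\eta<\lambda$. By
\eqref{ids},
\[
  \bigl((M(\lambda)-M(\eta))\varphi,\varphi\bigr)
  =\int\frac{\lambda-\eta}{t-\eta}\,(t-\lambda)\,
  d\|P(t)\gamma(\lambda)\varphi\|^2.
\]
As $\eta\to-\infty$, the fraction increases to $1$. Hence
$G=(A_0-\lambda)^{1/2}\gamma(\lambda)$ belongs to $\cB(\cG,\cH)$, and
$G^*G=M(\lambda)$. Put $\tau=G^*(A_0-\lambda)^{1/2}$. On $\dom A_0$ this
operator equals $\gamma(\lambda)^*(A_0-\lambda)=\Gamma_1$. Since $\dom A_0$
is dense in $\cV$, it does not depend on $\lambda$. Now \eqref{gam} and
\eqref{norm} follow from the definition and from
$\ran G^*=\ran(G^*G)^{1/2}$. Finally, write $f\in\dom T$ as
$f_0+\gamma(\lambda)\Gamma_0f$ with $f_0\in\dom A_0$. Then \eqref{gam}
gives $\tau f=\Gamma_1f$ and \eqref{green}.
\end{proof}

\begin{lemma}\label{lem:mult}
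Let $\mu\le\min\sigma(A_0)$, $C>0$, $\beta\in(0,1)$ and
$K=C\beta^{-\beta}(1-\beta)^{\beta-1}$. Then \eqref{decay} holds if and
only if
\begin{equation}\label{mult}
  \|\tau f\|^2\le K(\fa[f]-\mu)^{1-\beta}\qquad
  \text{for all }f\in\cV\text{ with }\|f\|=1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{norm}, condition \eqref{decay} says that
$\|\tau f\|^2\le Cr^{-\beta}(t+r)$ for all $r>0$ and all unit vectors
$f\in\cV$, where $t=\fa[f]-\mu$. The infimum over $r$ is $Kt^{1-\beta}$.
\end{proof}

\begin{remark}
The value $\beta=1$, which is admitted in \cite{BLLR}, cannot occur. The
same argument would give $\|\tau f\|^2\le C\|f\|^2$. Since $\tau$ vanishes
on the dense set $\dom S$, this forces $\tau=0$ and $\cG=\{0\}$.
\end{remark}

\section{Sectorial extensions and the optimal enclosure}\label{s3}

\noindent
We begin with m-sectoriality. No bound on $\Re B$ or $\Im B$ is needed.

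\begin{theorem}\label{thm:sect}
Let $B$ be a closable operator in $\cG$ such that
$\ran M(\lambda_0)^{1/2}\subset\dom B$ for one $\lambda_0<\min\sigma(A_0)$.
Then the form
\[
  \fa_B[f,g]=\fa[f,g]-(B\tau f,\tau g),\qquad f,g\in\cV,
\]
is closed and sectorial, and the associated m-sectorial operator $\tAB$
extends $\AB$. The operator $\AB$ is m-sectorial if and only if
\begin{equation}\label{iff}
  B\tau(\dom\tAB)\subset\ran\Gamma_0,
\end{equation}
and then $\AB=\tAB$. Each of the following conditions implies \eqref{iff}:
\begin{itemize}
\item[(i)] $B(\ran\Gamma_1+\ran M(\lambda_0))\subset\ran\Gamma_0$, which is
automatic for generalized and ordinary boundary triples;
\item[(ii)] $A_1$ is self-adjoint and
$B(\ran M(\lambda_0))\subset\ran\Gamma_0$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{norm} the closable operator $B\tau$ is defined on all of $\cV$,
so it belongs to $\cB(\cV,\cG)$. Also by \eqref{norm}, for each $\eps>0$ we
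have $\|\tau f\|\le\eps\|f\|_\cV+c_\eps\|f\|$. Thus
$(B\tau\,\cdot,\tau\,\cdot)$ has relative bound zero with respect to $\fa$,
and $\fa_B$ is closed and sectorial \cite[Theorem~VI.1.33]{K95}. The
inclusion $\AB\subset\tAB$ follows from \eqref{green}.

Let $f\in\dom\tAB$ and $\varphi=B\tau f$. By \eqref{gam}, the vector
$f_0=f-\gamma(\lambda_0)\varphi$ satisfies
\[
  (\fa-\lambda_0)[f_0,g]=((\tAB-\lambda_0)f,g),\qquad g\in\cV,
\]
so $f_0\in\dom A_0$. If $\varphi\in\ran\Gamma_0$, then $f\in\dom T$ and
$\Gamma_0f=\varphi$, that is, $f\in\dom\AB$. Conversely, $f\in\dom\AB$
implies $\varphi=\Gamma_0f$. Since an m-sectorial operator has no proper
m-sectorial extension, the equivalence follows.

The identity $\tau f=\Gamma_1f_0+M(\lambda_0)\varphi$ shows that (i)
implies \eqref{iff}. In case (ii) we have $(A_1f,f)=\fa[f]$ by
\eqref{green}, so $\lambda_0\in\rho(A_1)$. Hence
$\dom T=\dom A_1\dotplus\ker(T-\lambda_0)$ and
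$\ran\Gamma_1\subset\ran M(\lambda_0)$, which gives (i).
\end{proof}

The hypotheses of \cite[Theorem~5.6]{BLLR} contain (ii). Thus the upper
bound on $\Re B$, the inclusion $\ran\Gamma_1\subset\dom B$ and the
semiboundedness of $A_1$ need not be assumed there for m-sectoriality, and
the other range conditions are needed at one point only.

For a non-empty set $\Theta\subset\C$, and with $K$ as in
Lemma~\ref{lem:mult}, define
\[
  \cE(\Theta)=\{\mu+t-sw:\ t\ge0,\ 0\le s\le Kt^{1-\beta},\ w\in\Theta\}.
\]

\begin{theorem}\label{thm:abs}
Assume \eqref{decay} with $\beta\in(0,1)$.
\begin{itemize}
\item[(i)] Every linear operator $B$ with $W(B)\subset\Theta$ satisfies
$W(\AB)\subset\cE(\Theta)$. If $B$ is also as in Theorem~\ref{thm:sect},
then $\sigma(\tAB)\subset\overline{\cE(\Theta)}$.
\item[(ii)] For all $z\in\C\setminus[\mu,\infty)$,
\begin{equation}\label{Mabs}
  \|M(z)\|\le\sup_{t\ge0}\frac{Kt^{1-\beta}}{|\mu+t-z|}.
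\end{equation}
For $\beta=\frac12$ the right-hand side equals $C/|\Im\sqrt{z-\mu}|$.
\item[(iii)] Both statements are optimal, already among the ordinary
boundary triples with $\cG=\C$ that satisfy \eqref{decay}. Over these
triples, the union of the spectra $\sigma(A_{[w]})$, $w\in\Theta$, is dense
in $\overline{\cE(\Theta)}$, and the supremum of $|M(z)|$ is the right-hand
side of \eqref{Mabs}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $f\in\dom\AB$ be a unit vector, and put $t=\fa[f]-\mu$ and
$s=\|\tau f\|^2$. By \eqref{green} we have $(\AB f,f)=\mu+t-sw$ with some
$w\in\Theta$, and $s\le Kt^{1-\beta}$ by \eqref{mult}. The same argument
applies to $\tAB$, whose spectrum lies in $\overline{W(\tAB)}$.

(ii) Let $\varphi\in\ran\Gamma_0$ be such that $f=\gamma(z)\varphi$ is a
unit vector, and put $t=\fa[f]-\mu$. Then \eqref{green} gives
$\mu+t-z=(\varphi,M(z)\varphi)$. By \eqref{mult},
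\[
  |\mu+t-z|\,\|M(z)\varphi\|\le\|M(z)\varphi\|^2\|\varphi\|
  \le Kt^{1-\beta}\|\varphi\|.
\]
For the last claim use $K=2C$ and
$\inf_{t>0}|t-\zeta|^2/t=2|\zeta|-2\Re\zeta=4(\Im\sqrt\zeta)^2$.

(iii) Let $0<s<Kt^{1-\beta}$. The function
\[
  M_\eps(z)=\frac{s}{\mu+t-z}+\eps(\mu-z)^{-\beta}
\]
satisfies \eqref{decay} for small $\eps>0$, because
$Kt^{1-\beta}/(t+r)\le Cr^{-\beta}$ for $r>0$. It has the form
$\int(r-z)^{-1}d\varsigma(r)$ with an infinite measure $\varsigma$ whose
support is $[\mu,\infty)$. As in \cite[Example~6.4]{BLLR}, it is the Weyl
function of the ordinary boundary triple
\[
  (Tf)(r)=rf(r)-c_f,\qquad\Gamma_0f=c_f,\qquad\Gamma_1f=\int f\,d\varsigma
\]
in $L^2(\varsigma)$, where $\dom T$ consists of those $f$ for which
$rf(r)-c_f\in L^2(\varsigma)$ with some $c_f\in\C$. Since $A_0$ is a
one-dimensional extension of $S$, the spectrum of each $A_{[w]}$ contains
$\sigma_{\rm ess}(A_0)=[\mu,\infty)$. Every solution of $wM_\eps(z)=1$
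outside this half-line is an eigenvalue. If $\mu+t-sw\notin[\mu,\infty)$,
then by Hurwitz's theorem such solutions converge to $\mu+t-sw$ as
$\eps\to0$. Letting $\eps\to0$ and varying $s$ and $t$ proves both claims.
\end{proof}

\begin{remark}
The case considered in \cite[Theorem~5.6]{BLLR} is the half-strip
$\Theta=\{\Re w\le b,\ |\Im w|\le h\}$. Here $\mu+x+iy\in\cE(\Theta)$ if
and only if
\[
  x\ge-(C\max\{b,0\})^{1/\beta}\qquad\text{and}\qquad|y|\le h\,s(x),
\]
where $s(x)$ is the largest $s\ge0$ with $(s/K)^{1/(1-\beta)}-bs\le x$. For
$\beta=\frac12$ one gets $s(x)=2C(Cb+\sqrt{x+C^2b^2})$. If $b=0$, this is
the region in \cite{BLLR}, which is therefore optimal. If $b>0$, then
$s(x)\sim Kx^{1-\beta}$ as $x\to\infty$ with $K\le2C$, whereas each
parabola-type region in \cite{BLLR} has a constant larger than $2C$. If
$b<0$, then $s(x)\sim x/|b|$ as $x\to0$, which is half the slope obtained
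there.
\end{remark}

\section{Enclosures for elliptic operators with Robin conditions}\label{s4}

\noindent
By Theorem~\ref{thm:abs}\,(iii), the decay condition \eqref{decay} alone
cannot give a better exponent than $1-\beta$. In this section we go below
this exponent by estimating the Weyl function near the positive half-line.

Let $n\ge2$ and $\theta\in(0,1]$, and put
\[
  p=\frac1{2+\theta},\qquad
  \mathbb B_r=\{(y,x)\in\R^{n-1}\times[0,\infty):|(y,x)|<r\}.
\]
For $\theta=1$ the symbol $C^\theta$ means Lipschitz continuity. Let
$\Omega\subset\R^n$ be a uniformly $C^{1,\theta}$-domain with boundary
$\Sigma$ and outer unit normal $\nu$. By this we mean that there are
countably many diffeomorphisms $\Phi_j$ of $\mathbb B_1$ onto relatively
open sets $\Omega_j\subset\overline\Omega$ with the following properties:
$\{x=0\}$ corresponds to $\Omega_j\cap\Sigma$, the matrices
$(D\Phi_j)^{\pm1}$ are uniformly bounded in $C^\theta$, the $\Omega_j$ have
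bounded overlap, and the sets $\Phi_j(\mathbb B_{1/2})$ cover $\Sigma$.

Let $\cL=-\operatorname{div}a\nabla+V$, where $V$ is bounded and real. The
matrix function $a$ is bounded, Hermitian and uniformly positive definite
on $\C^n$, and the functions $a\circ\Phi_j$ are uniformly bounded in
$C^\theta$. The Neumann operator $\AN$ is associated with the form
\[
  \fa[u,v]=\int_\Omega\bigl(a\nabla u\cdot\nabla\bar v+Vu\bar v\bigr),
  \qquad u,v\in H^1(\Omega).
\]
The letter $c$ denotes positive constants that depend only on $\Omega$ and
$\cL$. The trace $\tau$ maps $H^1(\Omega)$ onto $H^{1/2}(\Sigma)$ and
satisfies
\begin{equation}\label{tr}
  \|\tau u\|^2\le c\|u\|\,\|u\|_{H^1},
\end{equation}
where norms without index are $L^2$-norms. We call $u\in H^1(\Omega)$ a
\emph{solution with data} $(z,F,g)\in\C\times L^2(\Omega)\times L^2(\Sigma)$
if
\begin{equation}\label{weak}
  \fa[u,v]-z(u,v)=(F,v)+(g,\tau v)\qquad\text{for all }v\in H^1(\Omega).
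\end{equation}
For $z\in\rho(\AN)$ the unique solution is $u=(\AN-z)^{-1}F+\gamma(z)g$,
where $\gamma(z)^*=\tau(\AN-\bar z)^{-1}$. The Neumann-to-Dirichlet map
$M(z)=\tau\gamma(z)$ satisfies
\begin{equation}\label{ImM}
  M(z)^*=M(\bar z),\qquad\Im(M(z)g,g)=\Im z\,\|\gamma(z)g\|^2.
\end{equation}

We call $B$ \emph{admissible} if it is closable in $L^2(\Sigma)$ and
$H^{1/2}(\Sigma)\subset\dom B$. As in Theorem~\ref{thm:sect}, it follows
from \eqref{tr} that $\fa_B$ is then closed and sectorial on $H^1(\Omega)$.
From now on $\AB$ denotes the associated m-sectorial operator.

We speak of the \emph{smooth case} if the assumptions of
\cite[Section~7]{BLLR} hold as well: the derivatives of the $\Phi_j$ of
each order are uniformly bounded, and $a$ is smooth with bounded, uniformly
continuous derivatives. Then $\theta=1$, and by
\cite[Proposition~7.1 and Remark~7.3]{BLLR} the function $M$ is the Weyl
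function of a quasi boundary triple that satisfies \eqref{decay} with
$\beta=\frac12$. Moreover,
\begin{equation}\label{reg}
  \dom\AN\subset H^2(\Omega)\qquad\text{and}\qquad
  \ran M(z)\subset H^1(\Sigma).
\end{equation}
By Theorem~\ref{thm:sect}, our $\AB$ coincides with the operator in
\cite[Theorem~7.4]{BLLR} under the hypotheses stated there.

The decisive condition is
\begin{equation}\label{R}
  a\nu\in\R^n\qquad\text{on }\Sigma.
\end{equation}
It holds, in particular, for real coefficients.

\begin{proposition}\label{prop:trace}
Assume \eqref{R}. Let $k\ge1$, $\lambda\in[-k^2,k^2]$ and
$0<\delta\le k^{-2p}$. Then every solution $u$ with data $(\lambda,F,g)$
satisfies
\begin{equation}\label{layer}
  \|\tau u\|\le c\bigl(\delta^{-1/2}\|u\|+\delta^{3/2}\|F\|+\delta\|g\|\bigr).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1.} Multiplying $\delta$ by a fixed small constant only
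changes $c$, so we may assume that $\delta$ is small. After replacing $k$
by $\max\{k,\delta^{-1}\}$ we have
\begin{equation}\label{scales}
  k^{-1}\le\delta\le\delta^\theta,\qquad k^2\delta^{2+\theta}\le1.
\end{equation}
Put $\|u\|_k^2=\|\nabla u\|^2+k^2\|u\|^2$. By \eqref{tr} we have
$\|\tau u\|\le ck^{-1/2}\|u\|_k$, so \eqref{weak} with $v=u$ yields
\begin{equation}\label{energy}
  \|u\|_k\le c\bigl(k\|u\|+k^{-1}\|F\|+k^{-1/2}\|g\|\bigr).
\end{equation}

\textit{Step 2.} We reduce the problem to a product problem. In the chart
$\Phi_j$ the volume density and the coefficient matrix are
\[
  J=|\det D\Phi_j|,\qquad
  \tilde a=J\,(D\Phi_j)^{-1}(a\circ\Phi_j)(D\Phi_j)^{-\top}.
\]
Composing them with the nearest point projection onto
$\overline{\mathbb B_{3/4}}$, we define them on the whole half-space with
the same bounds. By \eqref{R} the last column of $\tilde a(y,0)$ is real.
Write it as $\alpha(y)(\mathbf b(y),1)^\top$, where $\alpha\ge c$. Let
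$\varrho_x$ be a standard mollifier of scale $x$ in $\R^{n-1}$, and put
\[
  \Psi(y,x)=\bigl(y+x(\varrho_x*\mathbf b)(y),\,x\bigr).
\]
The kernels $x\nabla_y\varrho_x$ and $x\partial_x\varrho_x$ have mean zero,
and $\mathbf b\in C^\theta$. Hence
\[
  D\Psi(y,x)=\begin{pmatrix}I&\mathbf b(y)\\0&1\end{pmatrix}+O(x^\theta).
\]
Thus $\Psi$ is a bi-Lipschitz bijection of a slab $\{0\le x<x_0\}$, with
$x_0$ independent of $j$, and we may assume that $\delta<x_0$. In the
coordinates $\Phi_j\circ\Psi$ the density is $J(y,0)+O(x^\theta)$, and the
coefficient matrix is $\diag(a'(y),\alpha(y))+O(x^\theta)$. Here $a'$ is
bounded, Hermitian and uniformly positive definite.

Let $\cK=L^2(\R^{n-1},\alpha\,dy)$, and let $L$ be the self-adjoint
operator in $\cK$ associated with
\[
  \mathfrak l[\varphi,\psi]=\int\bigl(a'\nabla\varphi\cdot\nabla\bar\psi
  -\lambda J(y,0)\varphi\bar\psi\bigr)\,dy,
  \qquad\varphi,\psi\in H^1(\R^{n-1}).
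\]
Fix a smooth cut-off function that is supported in $\mathbb B_{3/4}$ and
equals $1$ on $\mathbb B_{1/2}$, and let $\chi_j$ be its transport to
$\Omega_j$. Let $w$ be $\chi_ju$ in the new coordinates, regarded as a
$\cK$-valued function of $x$.

For an $H^1$-function $v$ on the half-space that vanishes for $x>\delta$,
insert $\chi_jv$ into \eqref{weak}. Moving $\chi_j$ from $v$ to $u$ and
omitting $V$ causes an error $O(k^{-1})\|u\|_{k,j}\|v\|_k$, where the index
$j$ indicates norms over $\Omega_j$ or $\Omega_j\cap\Sigma$. Freezing the
coefficients at $x=0$ causes an error
$O(\delta^\theta)\|u\|_{k,j}\|v\|_k$. By \eqref{scales} we obtain
\begin{multline}\label{frozen}
  \Bigl|\int_0^\delta\bigl((w',v')_\cK+\mathfrak l[w,v]\bigr)\,dx\Bigr|\\
  \le c\bigl(\|F\|_j\|v\|+\|g\|_j\|v(0)\|_\cK
  +\delta^\theta\|u\|_{k,j}\|v\|_k\bigr).
\end{multline}

\textit{Step 3.} We choose the test function. Let
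$Z=(L+i\delta^{-2})^{1/2}$, with the principal square root. Then
$\|Z^{-1}\|\le\delta$ and $\|e^{-xZ}\|\le1$ for $x\ge0$. Let $\eta$ be
smooth, equal to $1$ near $0$ and equal to $0$ on $[1,\infty)$. For a unit
vector $\varphi\in\cK$ with $\varphi\in\dom L$, set
\[
  v(x)=\eta(x/\delta)\,Z^{-1}e^{-xZ}\varphi.
\]
Then $v'(0)=-\varphi$ and
\[
  -v''+Lv=\bigl(-i\delta^{-2}\eta Z^{-1}+2\delta^{-1}\eta'
  -\delta^{-2}\eta''Z^{-1}\bigr)e^{-xZ}\varphi,
\]
where $\eta,\eta',\eta''$ are evaluated at $x/\delta$. By the spectral
theorem, for every $x$,
\[
  \|v\|_\cK\le c\delta,\qquad\|v'\|_\cK\le c,\qquad
  |\mathfrak l[v]|\le c,\qquad\|{-v''}+Lv\|_\cK\le c\delta^{-1}.
\]
Moreover,
$\|\nabla_yv\|_\cK^2\le c(|\mathfrak l[v]|+k^2\|v\|_\cK^2)\le ck^2\delta^2$.
Integration over $(0,\delta)$ gives
\[
  \|v\|\le c\delta^{3/2},\qquad\|v\|_k\le ck\delta^{3/2},\qquad
  \|{-v''}+Lv\|\le c\delta^{-1/2}.
\]
The integral in \eqref{frozen} equals
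$(w(0),\varphi)_\cK+\int_0^\delta(w,-v''+Lv)_\cK\,dx$. Taking the supremum
over $\varphi$, we find
\[
  \|w(0)\|_\cK\le c\bigl(\delta^{-1/2}\|u\|_j+\delta^{3/2}\|F\|_j
  +\delta\|g\|_j+k\delta^{3/2+\theta}\|u\|_{k,j}\bigr).
\]
Square this and sum over $j$. By \eqref{scales} we have
$k\delta^{3/2+\theta}\le k^{-1}\delta^{-1/2}$. By \eqref{energy} and
$k^{-1}\le\delta$, the term $k^{-1}\delta^{-1/2}\|u\|_k$ is bounded by the
right-hand side of \eqref{layer}.
\end{proof}

The resulting estimate for $M$ holds on the whole resolvent set.

\begin{lemma}\label{lem:M}
Assume \eqref{R}. For $z\in\rho(\AN)$ and $d=\dist(z,\sigma(\AN))$ one has
\[
  \|M(z)\|\le c\max\bigl\{d^{-1/2},\ \langle z\rangle^p\,d^{-1}\bigr\}.
\]
\end{lemma}

\begin{proof}
We use \eqref{layer} with $\lambda=\Re z$, $k^2=\langle z\rangle$ and
$\delta^{-1}=\max\{d^{1/2},\langle z\rangle^p\}$. Note that
$|\Im z|\le d\le\delta^{-2}$. For $u=(\AN-\bar z)^{-1}f$ we have
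$\|u\|\le\|f\|/d$, $\|F\|\le2\|f\|$ and $g=0$. Hence
$\|\gamma(z)\|\le c\delta^{-1/2}/d$. For $u=\gamma(z)g$ we have
$\|F\|\le\delta^{-2}\|u\|$, and therefore
\[
  \|M(z)g\|\le c(\delta^{-1}/d+\delta)\|g\|\le c\delta^{-1}d^{-1}\|g\|.
  \qedhere
\]
\end{proof}

We come to the main result of this section. In the smooth case, item (i)
extends \cite[Theorem~7.4\,(vi)]{BLLR} from sectors to the whole plane.
Item (ii) lowers the exponent for the spectrum in
\cite[Theorem~7.4\,(iv),\,(v)]{BLLR} from $\frac12$ to $\frac13$.

\begin{theorem}\label{thm:ell}
Assume \eqref{R} and let $B$ be admissible.
\begin{itemize}
\item[(i)] If $B$ is bounded, then, with $c$ independent of $B$,
\[
  \dist(z,\sigma(\AN))\le
  c\bigl(\|B\|^2+\|B\|\langle z\rangle^{1/(2+\theta)}\bigr),
  \qquad z\in\sigma(\AB).
\]
\item[(ii)] If $\|\Im B\|<\infty$, then there is a constant $c_B$ such that
\[
  |\Im z|\le c_B\langle\Re z\rangle^{1/(2+\theta)},\qquad z\in\sigma(\AB).
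\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $z\in\rho(\AN)$, the equation $(\AB-z)u=F$ is equivalent to
$u=(\AN-z)^{-1}F+\gamma(z)B\tau u$. It is uniquely solvable if
$\|B\|\,\|M(z)\|<1$. Now apply Lemma~\ref{lem:M}.

(ii) Since $\AB$ is m-sectorial, each vertical line meets $\sigma(\AB)$ in
a compact set. The highest and lowest points of this set are boundary
points of the spectrum, and hence approximate eigenvalues. It suffices to
consider such points $z$. Choose a unit vector $u$ with
$\|(\AB-z)u\|\le1$, and put $k^2=\langle\Re z\rangle$. Then
$|\fa_B[u]-z|\le1$. Taking real and imaginary parts gives
\begin{equation}\label{ReIm}
  \|u\|_{H^1}\le c_Bk,\qquad|\Im z|\le1+\|\Im B\|\,\|\tau u\|^2.
\end{equation}
In particular, $|\Im z|\le c_Bk$ by \eqref{tr}. Thus $u$ is a solution with
data $(\Re z,F,g)$, where $g=B\tau u$ and $\|F\|+\|g\|\le c_Bk$. For
$\delta=k^{-2p}\le k^{-2/3}$ we have $\delta^{3/2}k\le1$ and
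$\delta k\le\delta^{-1/2}$. Hence \eqref{layer} yields
$\|\tau u\|^2\le c_Bk^{2p}$, and the claim follows from \eqref{ReIm}.
\end{proof}

\section{The optimal constant for the Laplacian}\label{s5}

\noindent
Throughout this section we consider the smooth case with $a=I$. Let
$\mathsf S$ be the shape operator of $\Sigma$, with $\mathsf S=I$ for the
unit ball. Let $\kappa\ge0$ be such that $\mathsf S\le\kappa$ on $\Sigma$.
Denote the zeros of $\Ai'$ by $-\omega_1>-\omega_2>\dots$, and put
\[
  \Lambda=(2\kappa)^{1/3}/\omega_1.
\]

\begin{proposition}\label{prop:airy}
Let $k\to\infty$ along a sequence, and let $u=u_k$ be solutions with data
$(k^2,F,g)$ such that $\|u\|=1$, $\|F\|=o(k^{4/3})$ and $\|g\|=o(k)$. Then
\[
  \limsup k^{-2/3}\|\tau u\|^2\le\Lambda.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. Rescaling.} By \eqref{energy} we have $\|\nabla u\|=O(k)$.
In a collar of $\Sigma$ of fixed width we use the coordinates
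$(y,x)\mapsto y-x\nu(y)$. The volume density is $J=\det(I-x\mathsf S)$, and
the tangential part of the dual metric is
$(I-x\mathsf S)^{-2}=I+2x\mathsf S+O(x^2)$. Put $\delta=k^{-2/3}$ and
\[
  U(X)=\delta^{1/2}u(\cdot,\delta X),\qquad
  E=\delta^2(-\Delta_\Sigma-k^2),\qquad
  Q=-k^{-2}\operatorname{div}_\Sigma\mathsf S\nabla_\Sigma.
\]
Thus $\|U(0)\|^2=k^{-2/3}\|\tau u\|^2$ and
$-k^{-2}\Delta_\Sigma=1+\delta E$. For fixed $\ell>0$ and large $k$,
\begin{equation}\label{U}
  \int_0^\ell\|U\|^2dX\le1+o(1),\qquad
  k^{-2}\int_0^\ell\|\nabla_\Sigma U\|^2dX\le c_0,
\end{equation}
where $c_0$ does not depend on $\ell$.

Let $\zeta\in C^2([0,\ell];H^2(\Sigma))$ with $\zeta(\ell)=\zeta'(\ell)=0$,
extended by zero. Insert $v=\delta^{3/2}\zeta(x/\delta)/J$ into
\eqref{weak} and integrate by parts. This gives, uniformly in $\zeta$,
\begin{multline}\label{test}
  |(U(0),\zeta'(0))|\le
  \Bigl|\int_0^\ell\bigl(U,-\zeta''+(E+2XQ)\zeta\bigr)\,dX\Bigr|\\
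  +o(1)\sup_X\bigl(\|\zeta\|+k^{-1}\|\nabla_\Sigma\zeta\|\bigr).
\end{multline}
Indeed, the terms with $F$ and $g$ contribute the factors $\delta^2\|F\|$
and $\delta^{3/2}\|g\|$. The terms with $V$ and $\nabla J$ contribute
$O(k\delta^2)$, and the remainder $O(x^2)$ contributes $O(k^2\delta^4)$.
All of these tend to zero.

\textit{Step 2. Large values of $|E|$.} Fix $R\ge1$ and
$\chi\in C_0^\infty(\R;[0,1])$ with $\chi=1$ on $[-R,R]$. Let $\varphi$ be
a unit vector with bounded spectral support for $E$. With $\ell=R^{1/4}$
and $\eta$ as in the proof of Proposition~\ref{prop:trace}, take
\[
  \zeta(X)=\eta(X/\ell)\,E^{-1/2}e^{-XE^{1/2}}(1-\chi(E))\varphi.
\]
Then $\zeta'(0)=-(1-\chi(E))\varphi$, and for every $X$,
\[
  \|\zeta\|\le cR^{-1/2},\qquad
  k^{-2}\|\nabla_\Sigma\zeta\|^2\le c(R^{-1}+\delta),\qquad
  \|{-\zeta''}+E\zeta\|\le c\ell^{-1}.
\]
In the term with $Q$ we move one derivative to $U$. By \eqref{U}, the
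integral in \eqref{test} is then
$O(\ell^{-1/2}+\ell^{3/2}(R^{-1}+\delta)^{1/2})$. Consequently,
\begin{equation}\label{outer}
  \limsup\|(1-\chi(E))U(0)\|\le c_1R^{-1/8},
\end{equation}
with $c_1$ independent of $R$.

\textit{Step 3. Commutators.} Let $D=1-k^{-2}\Delta_\Sigma=2+\delta E$. By
elliptic regularity on $\Sigma$, the norm of
$D^{-1}:L^2(\Sigma)\to H^s(\Sigma)$ is $O(k^s)$ for $s=1,2$. So $QD^{-1}$
is uniformly bounded. The commutator of $\Delta_\Sigma$ and
$\operatorname{div}_\Sigma\mathsf S\nabla_\Sigma$ has order three and is
bounded from $H^2(\Sigma)$ to $H^{-1}(\Sigma)$. Hence
\[
  \|D^{-1}[E,Q]D^{-1}\|=O(\delta^2k^{-2}k^3)=O(k^{-1/3}).
\]
For non-real $z$ in a bounded set we have
$\|D(E-z)^{-1}\|=O(|\Im z|^{-1})$, and so
$\|[Q,(E-z)^{-1}]\|=O(k^{-1/3}|\Im z|^{-2})$. The Helffer--Sj\"ostrand
formula \cite[Chapter~2]{D95} now gives $\|[Q,f(E)]\|\to0$ for every
$f\in C_0^\infty(\R)$.

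Choose $\chi_1\in C_0^\infty(\R;[0,1])$ equal to $1$ on the support of
$\chi$. The self-adjoint operators $\widetilde E=E\chi_1(E)$ and
$\widetilde Q=\chi_1(E)Q\chi_1(E)$ are uniformly bounded, and
\begin{equation}\label{comm}
  \|[\widetilde E,\widetilde Q]\|\to0,\qquad
  E\chi(E)=\chi(E)\widetilde E,\qquad
  \|Q\chi(E)-\chi(E)\widetilde Q\|\to0.
\end{equation}
Since $Q\le\kappa(1+\delta E)$, we also have $\widetilde Q\le\kappa+o(1)$.
Let $\mathfrak A$ be the $C^*$-algebra of bounded sequences of operators in
$L^2(\Sigma)$, modulo the sequences that tend to zero in norm. The classes
of $\widetilde E$ and $\widetilde Q$ in $\mathfrak A$ commute. Their joint
spectrum lies in a compact rectangle
$\mathcal R\subset\R\times(-\infty,\kappa]$.

\textit{Step 4. The Airy equation.} For $(e,q)\in\mathcal R$ let
$\psi(X;e,q)$ solve
\[
  \psi''=(e+2qX)\psi,\qquad\psi(0)=1,\qquad\psi'(0)=0.
\]
If $q\le0$, then $\psi\notin L^2(0,\infty)$. If $q>0$, then
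$\psi\in L^2(0,\infty)$ only if
$\psi(X)=\Ai((2q)^{1/3}X-\omega_i)/\Ai(-\omega_i)$ for some $i$. In that
case the identity $\int_s^\infty\Ai^2=\Ai'(s)^2-s\Ai(s)^2$ gives
$\int_0^\infty\psi^2=\omega_i(2q)^{-1/3}$. In all cases, therefore,
$\int_0^\infty\psi^2\ge1/\Lambda$, where $1/0=\infty$.

Fix $\Lambda'>\Lambda$. The sets
$\{(e,q)\in\mathcal R:\int_0^\ell\psi^2>1/\Lambda'\}$ are open in
$\mathcal R$, increase with $\ell$ and cover $\mathcal R$. So we can fix a
new $\ell$ for which this set is all of $\mathcal R$.

\textit{Step 5. Bounded values of $E$.} Let $Y$ be the operator solution of
\[
  Y''=(\widetilde E+2X\widetilde Q)Y,\qquad Y(0)=I,\qquad Y'(0)=0,
\]
and put $N=\int_0^\ell Y^*Y\,dX$. By uniqueness for this Cauchy problem in
$\mathfrak A$, the class of $Y(X)$ is the function $\psi(X;\cdot,\cdot)$ of
the classes of $\widetilde E$ and $\widetilde Q$. By Step~4 the class of
$N$ has its spectrum in $(1/\Lambda',\infty)$. Hence $N\ge1/\Lambda'$ for
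large $k$.

For a unit vector $\varphi$, let $\zeta_0$ solve
\[
  -\zeta_0''+(\widetilde E+2X\widetilde Q)\zeta_0=YN^{-1}\varphi,\qquad
  \zeta_0(\ell)=\zeta_0'(\ell)=0.
\]
Then $\zeta_0$ is bounded on $[0,\ell]$, uniformly in $k$ and $\varphi$.
Multiplying the equation by $Y^*$ and integrating by parts twice gives
$\zeta_0'(0)=\varphi$. Moreover,
\[
  \int_0^\ell\|YN^{-1}\varphi\|^2dX=(N^{-1}\varphi,\varphi)\le\Lambda'.
\]
For $\zeta=\chi(E)\zeta_0$ the supremum in \eqref{test} is bounded, and
\eqref{comm} shows that
\[
  -\zeta''+(E+2XQ)\zeta=\chi(E)YN^{-1}\varphi+o(1),
\]
uniformly in $X$ and $\varphi$. Thus \eqref{U} and \eqref{test} give
$\limsup\|\chi(E)U(0)\|\le\sqrt{\Lambda'}$. Add \eqref{outer}, and let
$\Lambda'\to\Lambda$ and $R\to\infty$.
\end{proof}

The constant in the next theorem does not depend on $\Re B$, which may be
unbounded.

\begin{theorem}\label{thm:const}
Let $B$ be admissible with $\|\Im B\|<\infty$. For every $\eps>0$ there
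exists $r>0$ such that
\[
  |\Im z|\le\Bigl(\frac{(2\kappa)^{1/3}}{\omega_1}\,\|\Im B\|+\eps\Bigr)
  (\Re z)^{1/3}\qquad\text{for all }z\in\sigma(\AB)\text{ with }\Re z\ge r.
\]
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{thm:ell}\,(ii), it suffices to consider a
sequence of approximate eigenvalues $z$ with $\Re z=k^2\to\infty$. That
proof provides unit vectors $u$ that satisfy \eqref{ReIm} and are solutions
with data $(k^2,F,g)$, where $g=B\tau u$ and
\[
  \|F\|+\|g\|+\|u\|_{H^1}=O(k),\qquad\|\tau u\|=O(k^{1/3}).
\]
By Proposition~\ref{prop:airy} and \eqref{ReIm}, it remains to show that
$\|g\|=o(k)$.

Fix $\mu<\min\sigma(\AN)$ and write $u=u_0+\gamma(\mu)g$. Then
$\|u_0\|_{H^1}=O(k)$. Since $(\AN-\mu)u_0=(k^2-\mu)u+F$, it follows from
\eqref{reg} and the closed graph theorem that $\|u_0\|_{H^2}=O(k^2)$ and
$\|M(\mu)g\|_{H^1(\Sigma)}=O(k)$. Applying \eqref{tr} to $u_0$ and
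$\nabla u_0$, we obtain $\|\tau u\|_{H^1(\Sigma)}=O(k^{3/2})$.
Interpolation with $\|\tau u\|=O(k^{1/3})$ gives
$\|\tau u\|_{H^{1/2}(\Sigma)}=O(k^{11/12})$. As $B$ is bounded from
$H^{1/2}(\Sigma)$ to $L^2(\Sigma)$, we conclude that $\|g\|=O(k^{11/12})$.
\end{proof}

\section{Sharpness of the elliptic enclosures}\label{s6}

\noindent
We first show that condition \eqref{R} is necessary. If it fails at a
single point, then there are surface waves, and the parabola cannot be
improved.

\begin{theorem}\label{thm:conv}
In the smooth case assume that \eqref{R} fails. Then there exist
$B\in\cB(L^2(\Sigma))$ and an unbounded sequence of positive numbers $k$
such that each $k^2+ik$ is an eigenvalue of $\AB$. Hence the estimate
$|\Im z|=O(|z|^{1/3})$ holds on $\sigma(\AB)$ for all bounded $B$ if and
only if \eqref{R} holds.
\end{theorem}

\begin{proof}
\textit{Step 1.} Let $\tilde a$ and $J$ be as in the proof of
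Proposition~\ref{prop:trace}, in a chart in which the last row of
$\tilde a(y_0,0)$ is not real for some $y_0$. For $\xi\in\R^{n-1}$ define
$\zeta=(\xi,\zeta_n(y,\xi))\in\C^n$ by the condition
$(\tilde a(y,0)\zeta)_n=0$. Then
\[
  H(y,\xi):=\sum_{i,l}\tilde a_{il}(y,0)\zeta_i\zeta_l
  =(\tilde a(y,0)\zeta,\zeta)_{\C^n}
\]
is a real, positive definite quadratic form in $\xi$. Choose $\xi_0$ with
$\Im\zeta_n(y_0,\xi_0)>0$ and $H(y_0,\xi_0)=J(y_0,0)$. The method of
characteristics gives a smooth real function $\vartheta$ near $y_0$ with
$H(y,\nabla\vartheta)=J(y,0)$ and $\nabla\vartheta(y_0)=\xi_0$.

Let $\chi$ be a smooth cut-off function with small support and
$\chi(y_0,0)=1$, and put
\[
  u_k=\chi(y,x)\exp\bigl(ik\vartheta(y)+ikx\,\zeta_n(y,\nabla\vartheta(y))\bigr),
  \qquad z_k=k^2+ik.
\]
By the eikonal equation, $F_k=(\cL-\bar z_k)u_k$ is
$O((k^2x+k)e^{-ckx})$ pointwise, so $\|F_k\|=O(k^{1/2})$. By the choice of
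$\zeta_n$, the term of order $k$ in the conormal derivative $g_k$ of $u_k$
vanishes. Hence $g_k$ and $\psi_k=\tau u_k$ are products of
$e^{ik\vartheta}$ with fixed functions. Both tend weakly to zero, and
$\|\psi_k\|$ is a positive constant.

\textit{Step 2.} Put $\varphi_k=M(z_k)\psi_k$. This sequence is bounded by
Theorem~\ref{thm:abs}\,(ii). We have
$\psi_k=\gamma(z_k)^*F_k+M(\bar z_k)g_k$, so \eqref{ImM} yields
\[
  \|\psi_k\|^2\le\|F_k\|\,k^{-1/2}|(\varphi_k,\psi_k)|^{1/2}
  +|(g_k,\varphi_k)|.
\]
The right-hand side would tend to zero along any subsequence on which
$\varphi_k$ converges in norm. Thus there is no such subsequence.

Pass to a subsequence with weak limit $\varphi$, and let $P$ be the
orthogonal projection onto $\{\varphi\}^\perp$. Then $P\varphi_k$ tends
weakly to zero, and $\liminf\|P\varphi_k\|>0$. Along a further subsequence,
both $(P\varphi_k)$ and $(\psi_k)$ are Riesz sequences. Define the bounded
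operator $B$ by $BP\varphi_k=\psi_k$, and by $B=0$ on the orthogonal
complement of the vectors $P\varphi_k$. This complement contains $\varphi$,
so $BM(z_k)\psi_k=\psi_k$. Hence $\gamma(z_k)\psi_k$ is an eigenfunction of
$\AB$ with eigenvalue $z_k$. The last assertion follows from this and
Theorem~\ref{thm:ell}.
\end{proof}

Finally, we show that the bounds of Sections~\ref{s4} and \ref{s5} are
attained for constant Robin coefficients $B=w\in\C\setminus\R$. Both
examples use separation of variables and the following lemma.

\begin{lemma}\label{lem:pole}
Let $m(z)=\int(t-z)^{-1}d\varsigma(t)$, where the positive measure
$\varsigma$ has mass $s>0$ at $\lambda$ and is otherwise supported in
$[\lambda+h,\infty)$, $h>0$. If $\eps=|m(\lambda+ih)|$ satisfies
$|w|\eps\le\frac18$, then $wm(z)=1$ has a solution
$z=\lambda-ws(1+O(|w|\eps))$.
\end{lemma}

\begin{proof}
The imaginary and real parts of $m(\lambda+ih)$ give $s\le\eps h$ and
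$\int_{t>\lambda}(t-\lambda)^{-1}d\varsigma\le2\eps$. Hence
$m_0(z)=m(z)-s/(\lambda-z)$ satisfies $|m_0(z)|\le4\eps$ on the disc
$|z-\lambda|\le h/2$. The map $z\mapsto\lambda-ws/(1-wm_0(z))$ sends this
disc into itself, and a fixed point is the required solution.
\end{proof}

\begin{example}
Let $\Omega$ be the unit disc and $\cL=-\Delta$, so that $\kappa=1$. On the
$l$th Fourier mode, $M$ acts as a scalar function $m_l$. Its poles are the
squares of the positive zeros $j'_{l,i}$ of the derivative of the Bessel
function $J_l$. For fixed $i$ one has
\[
  j'_{l,i}=l+2^{-1/3}\omega_i\,l^{1/3}+O(l^{-1/3}),\qquad l\to\infty;
\]
see \cite[\S10.21]{DLMF}. So the first pole $\lambda_l=(j'_{l,1})^2$ is
followed by a gap $h\asymp l^{4/3}$. Since
$\int_0^1J_l(jr)^2r\,dr=\frac12(1-l^2/j^2)J_l(j)^2$ whenever $J_l'(j)=0$,
the mass at $\lambda_l$ is
\[
  s=\frac{2\lambda_l}{\lambda_l-l^2}\sim\Lambda\lambda_l^{1/3}.
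\]
By Lemma~\ref{lem:M} we have $\eps=O(l^{-2/3})$. Thus $A_{[w]}$ has
eigenvalues
\[
  z_l=\lambda_l-w\Lambda\lambda_l^{1/3}(1+o(1)),\qquad
  |\Im z_l|\sim\Lambda|\Im w|(\Re z_l)^{1/3}.
\]
The exponent and the constant in Theorem~\ref{thm:const} are therefore
optimal, and so is the constant in Proposition~\ref{prop:airy}. For
$n\ge3$ take the product of the disc with $\R^{n-2}$.
\end{example}

\begin{example}
Let $\theta\in(0,1]$, $\Omega=\R^{n-1}\times(0,\infty)$ and
\[
  \cL=-\partial_x^2-(1+\min\{x,1\}^\theta)\Delta_y.
\]
Then $M(z)$ is a Fourier multiplier with a continuous symbol $m_\xi(z)$.
Put $\delta=|\xi|^{-2p}$ and $x=\delta X$. The fibre of $\AN$ at $\xi$
becomes $|\xi|^2+\delta^{-2}H_\delta$, where
\[
  H_\delta=-\partial_X^2+\min\{X,\delta^{-1}\}^\theta
\]
on $(0,\infty)$ with a Neumann condition. As $\delta\to0$, the forms of
$H_\delta$ increase to the form of $H_0=-\partial_X^2+X^\theta$. A sequence
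that is bounded in these form norms, with $\delta\to0$, is precompact in
$L^2$. Hence the two lowest eigenvalues converge to those of $H_0$, which
are simple. The normalized positive ground states converge, locally
uniformly, to the ground state $\psi_0$ of $H_0$, and $\psi_0(0)\ne0$.

Lemma~\ref{lem:pole} therefore applies to $m_\xi$ for large $|\xi|$, with
\[
  \lambda\sim|\xi|^2,\qquad h\asymp\delta^{-2},\qquad
  s\sim\psi_0(0)^2\delta^{-1},
\]
and $\eps=O(\delta)$ by Lemma~\ref{lem:M}. The resulting points $z_\xi$ are
eigenvalues of the fibres of $A_{[w]}$. They belong to $\sigma(A_{[w]})$,
as one sees by multiplying the fibre eigenfunction by $e^{i\xi\cdot y}$ and
a slowly varying cut-off in $y$. Since
\[
  |\Im z_\xi|\sim\psi_0(0)^2\,|\Im w|\,(\Re z_\xi)^{1/(2+\theta)},
  \qquad|\xi|\to\infty,
\]
the exponent in Theorem~\ref{thm:ell} is optimal for every $\theta\in(0,1]$
and every $n\ge2$.
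\end{example}

\begin{thebibliography}{99}

\bibitem{A12}
Yu.~Arlinski\u{\i}, Boundary triplets and maximal accretive extensions of
sectorial operators, in: \textit{Operator Methods for Boundary Value
Problems}, London Math.\ Soc.\ Lecture Note Series, vol.~404, 2012,
pp.~35--72.

\bibitem{ABHS}
A.~Arnal, J.~Behrndt, M.~Holzmann and P.~Siegl, Generalized boundary
triples for adjoint pairs with applications to non-self-adjoint
Schr\"odinger operators, arXiv:2505.22321.

\bibitem{BF62}
W.~Bade and R.~Freeman, Closed extensions of the Laplace operator
determined by a general class of boundary conditions,
\textit{Pacific J.\ Math.} \textbf{12} (1962), 395--410.

\bibitem{BHT}
A.\,H.~Barnett, A.~Hassell and M.~Tacy, Comparable upper and lower bounds
for boundary values of Neumann eigenfunctions and tight inclusion of
eigenvalues, \textit{Duke Math.\ J.} \textbf{167} (2018), 3059--3114.

\bibitem{B23}
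J.~Behrndt, Boundary value problems for adjoint pairs of operators,
arXiv:2312.08955.

\bibitem{BL07}
J.~Behrndt and M.~Langer, Boundary value problems for elliptic partial
differential operators on bounded domains,
\textit{J.\ Funct.\ Anal.} \textbf{243} (2007), 536--565.

\bibitem{BLLR}
J.~Behrndt, M.~Langer, V.~Lotoreichik and J.~Rohleder, Spectral enclosures
for non-self-adjoint extensions of symmetric operators,
\textit{J.\ Funct.\ Anal.} \textbf{275} (2018), 1808--1888;
arXiv:1710.07542.

\bibitem{Bl13}
M.\,D.~Blair, $L^q$ bounds on restrictions of spectral clusters to
submanifolds for low regularity metrics,
\textit{Anal.\ PDE} \textbf{6} (2013), 1263--1288.

\bibitem{BKL}
S.~B\"ogli, J.\,B.~Kennedy and R.~Lang, On the eigenvalues of the Robin
Laplacian with a complex parameter,
\textit{Anal.\ Math.\ Phys.} \textbf{12} (2022); arXiv:1908.06041.

\bibitem{D95}
E.\,B.~Davies, \textit{Spectral Theory and Differential Operators},
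Cambridge University Press, Cambridge, 1995.

\bibitem{DM91}
V.\,A.~Derkach and M.\,M.~Malamud, Generalized resolvents and the boundary
value problems for Hermitian operators with gaps,
\textit{J.\ Funct.\ Anal.} \textbf{95} (1991), 1--95.

\bibitem{K95}
T.~Kato, \textit{Perturbation Theory for Linear Operators},
Springer, Berlin, 1995.

\bibitem{DLMF}
F.\,W.\,J.~Olver et al.\ (eds.), \textit{NIST Handbook of Mathematical
Functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{P16}
O.~Post, Boundary pairs associated with quadratic forms,
\textit{Math.\ Nachr.} \textbf{289} (2016), 1052--1099.

\bibitem{RWY}
Z.~Rudnick, I.~Wigman and N.~Yesha, Differences between Robin and Neumann
eigenvalues, \textit{Comm.\ Math.\ Phys.} \textbf{388} (2021), 1603--1635;
arXiv:2008.07400.

\bibitem{SS94}
H.\,F.~Smith and C.\,D.~Sogge, On Strichartz and eigenfunction estimates
for low regularity metrics,
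\textit{Math.\ Res.\ Lett.} \textbf{1} (1994), 729--737.

\bibitem{T98}
D.~Tataru, On the regularity of boundary traces for the wave equation,
\textit{Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\ (4)} \textbf{26} (1998),
185--206.

\end{thebibliography}
\end{document}
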